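# Signatures and the genus of multisections of higher-dimensional manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every closed orientable manifold has a multisection in the sense of Ben Aribi, Courte, Golla and Moussard, and hence a multisection genus, which extends the Heegaard genus and the trisection genus. We prove that this invariant is not determined by the homotopy type, even for simply connected PL manifolds. The product $S^2\times S^{4k}$ has genus $4k$, but it is homotopy equivalent to a manifold whose genus grows exponentially with $k$. The main tool is a signature theorem for multisection diagrams, which expresses the twisted signatures of an even-dimensional manifold, and thereby its rational Pontryagin classes, in terms of the curves on the central surface. We deduce that a multisection of small genus forces all twisted signatures to be divisible by a large power of $2$.

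## 1. Introduction

We work with oriented PL manifolds. A smooth multisection can be triangulated, so our lower bounds also apply in the smooth category. Heegaard splittings describe $3$–manifolds by two systems of curves on a surface, and the trisections of Gay and Kirby [GK16] describe $4$–manifolds by three. Ben Aribi, Courte, Golla and Moussard [BCGM23] introduced $n$–sections of $(n+1)$–manifolds and showed that the resulting $n$ systems of curves determine the PL manifold. Courte, Moussard, Ren and Zhou [CMRZ26] proved that multisections exist in all dimensions, and Dissler [Dis26] developed a relative theory. Thus every closed connected manifold $W$ has a *multisection genus* $g(W)$, the least genus of a central surface.

It is natural to ask what this number measures. To our knowledge, the lower bounds available above dimension $4$ come from the fundamental group, homology, or the number of handles, apart from the classification in genus $0$ and $1$ [BCGM23]. The genus is not computable in general [DKLR26]. For simply connected manifolds of high dimension, however, homology determines the minimal number of handles, and one might expect it to determine the genus too. We show that this fails by an exponential factor.

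**Theorem (Theorem 6.1).** *For every $k\ge 3$, there is a closed PL manifold $X_k$, homotopy equivalent to $S^2\times S^{4k}$, such that*
$$g(X_k)>4k=g(S^2\times S^{4k})\qquad\text{and}\qquad g(X_k)\ \ge\ 2^{4k-9}\Big/\binom{4k+1}{9}.$$

Each $X_k$ has a decomposition with only four handles. Products with tori give exponential gaps in all large dimensions (Corollary 6.2). These examples are not smoothable, and we do not know whether two homotopy equivalent smooth manifolds of high dimension can have different genera.

The obstruction comes from the Pontryagin classes, through the signatures $\operatorname{sign}(W;E)$ twisted by complex vector bundles.

**Theorem (Theorem 5.3).** *Let $W$ be closed and connected, of dimension $n+1=2m$, and let $0\le\nu\le m-3$. If some twisted signature of $W$ is not a multiple of $2^{\nu+1}$, then*
$$g(W)\ \ge\ 2^{\,n-2-2\nu}\Big/\binom{n}{2\nu+1}.$$

To prove this, we read the twisted signatures on a diagram. In dimension $4$, the signature is given by Wall's index of three Lagrangians [Wal69, GK16], and intersection forms are computed in [FKSZ18, MS21]. In higher dimensions, homology is computed in [BCGM23]. We describe a bundle $E_\rho$ on $W$ by a family $\rho$ of representations of the group of the central surface. From $\rho$ and the diagram $\mathcal D$, we build by linear algebra a Hermitian bundle on $S^{n-1}$. Its Chern character is an integer $\operatorname{ind}(\mathcal D,\rho)$.

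**Theorem (Theorem 4.1).** *In dimension $2m$, one has $\operatorname{ind}(\mathcal D,\rho)=\pm2^m\operatorname{sign}(W;E_\rho)$, with a sign depending only on $m$.*

Several ingredients have classical sources. Families of flat bundles were used to study signatures by Lusztig [Lus72]. Our bundle on the sphere is modelled on Klyachko's toric bundles [Kly89], and Proposition 4.2 is akin to Arason's computation of the Witt ring of projective space [Ara80]. The use of Clifford modules to obtain divisibility goes back to work on vector fields [May65, Ati70].

Section 2 contains background and a relative existence statement. Section 3 defines the index, and Section 4 proves the signature theorem. Section 5 derives the genus bounds, and Section 6 gives the examples.

We write $[n]=\{1,\dots,n\}$. For subsets or subspaces $A_i$, we set $A_I=\bigcap_{i\in I}A_i$. For numbers $z_i$, we set $z_I=\prod_{i\in I}z_i$. Handlebody means $1$–handlebody. We assume $n\geq 3$.

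## 2. Background

### 2.1. Multisections and diagrams

A *coloring* of a compact manifold $X$ by a finite set $J$ is a decomposition $X=\bigcup_{j\in J}X_j$ pulled back, by a map in general position, from the standard decomposition of $\mathbb R^{|J|-1}$ into $|J|$ cones. Each *piece* $X_I$ is a possibly empty submanifold of codimension $|I|-1$. Its boundary is the union of
$$\partial_-X_I=X_I\cap\partial X\qquad\text{and}\qquad \partial_+X_I=\textstyle\bigcup_{j\notin I}X_{I\cup\{j\}}.$$
For $T\subsetneq J$, we also write $X^T=X_{J\setminus T}$.

**Definition 2.1** ([BCGM23]). An *$n$–section* of a closed connected $(n+1)$–manifold $W$ is a coloring by $[n]$ in which $\Sigma=W_{[n]}$ is a closed connected surface and all other pieces are handlebodies. Its genus is that of $\Sigma$. A *diagram* $\mathcal D=(\Sigma;\alpha^1,\dots,\alpha^n)$ consists of a cut system $\alpha^i$ for each $3$–dimensional piece $W^{\{i\}}$.

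Every $W$ has an $n$–section [CMRZ26, Theorem 1.1 and §5.4]. The orientation of $W$ and the order of the colors orient $\Sigma$.

For $\emptyset\ne T\subsetneq[n]$, the sphere has a genus–$1$ diagram in which $\alpha^i$ is a meridian for $i\in T$ and a longitude otherwise. Connected sum with this multisection is a *stabilization of type $T$*.

### 2.2. Multisected null-bordisms

The relative multisections of [Dis26] only allow special boundaries. We need instead to extend a given multisection of an arbitrary boundary. The modification used below is that of [CMRZ26, §3], except that we color the cocore by induction.

Call a piece $X_I$ *simple* if it is built from a collar of $\partial_-X_I$ with handles of index $0$ and $1$.

**Lemma 2.2.** *If $\dim X\le|J|+1$, every coloring of $\partial X$ by $J$ extends to a coloring of $X$ whose pieces are simple, except possibly $X_J$ when it is a surface.*

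*Proof.* We use induction on $\dim X$. Take any extension, and give each piece a handle decomposition relative to its negative boundary, ordered by index.

Suppose that $I\ne J$ and that the last handle of $X_I$ has index $q\ge2$. Its cocore $D$ has dimension at most $|J\setminus I|$. Make $\partial D$ transverse to the coloring of $\partial_+X_I$ by $J\setminus I$. By induction, the resulting coloring of $\partial D$ extends to $D$ with all pieces simple.

A regular neighborhood of $D$ in $\bigcup_{i\in I}X_i$ has the form $D\times B$, with $B=B^q\times B^{|I|-1}$. Its coloring is pulled back from $B^{|I|-1}$, and the adjacent coloring along $\partial D\times B$ is pulled back from $\partial D$. Recolor $D\times B$ by the coloring of $D$.

Let $\emptyset\ne I_1\subsetneq I$ and $\emptyset\ne I_2\subset J\setminus I$. The piece $B_{I_1}$ is a collar of the ball $(\partial B)_{I_1}$, and the recoloring has these effects.

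- $X_I$ loses its last handle.
- $X_{I_1}$ loses a collar of part of its boundary.
- $X_{I_2}$ gains $D_{I_2}\times B$, attached along $(\partial D)_{I_2}\times B$.
- $X_{I_1\cup I_2}$ loses the collar $(\partial D)_{I_2}\times B_{I_1}$. It gains $D_{I_2}\times(\partial B)_{I_1}$, attached along $(\partial D)_{I_2}\times(\partial B)_{I_1}$.

Since $D_{I_2}$ is simple, none of these pieces acquires a handle of index at least $2$. The remaining index sets strictly contain $I$. We can therefore remove all unwanted handles in order of increasing $|I|$. ∎

**Corollary 2.3.** *Let $W$ be $n$–sected and let $W=\partial N$, with $N$ compact and connected. The multisection extends to a coloring of $N$ by $\{0,\dots,n\}$ such that:*

- *the common intersection $\Sigma'$ is a closed connected surface;*
- *the other pieces $N_I$ with $0\in I$ are handlebodies;*
- *if $0\notin I$, then $N_I$ is $W_I\times[0,1]$ with $1$–handles attached along $W_I\times\{1\}$.*

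*Proof.* By Lemma 2.2, only connectedness remains to be checked. Every component of a piece of dimension at least $3$ has a non-empty connected positive boundary. By induction on dimension, it contains exactly one component of $\Sigma'$: its positive boundary is a union of components of lower pieces, and two of these that meet contain the same component of $\Sigma'$. The same argument applied to $N$ shows that $\Sigma'$ is connected. So every piece is connected. ∎

We call $N$ a *multisected null-bordism*. Its piece $C=N_{[n]}$ is a compression body between $\Sigma$ and $\Sigma'$. One can stabilize $N$ near a point of $\Sigma'$.

### 2.3. Twisted signatures

Hermitian spaces and bundles are non-degenerate, but may be indefinite. A Hermitian bundle splits into positive and negative parts, and we set $[E]=[E^+]-[E^-]$ in complex $K$–theory. If a subbundle $\mathcal K$ contains $\mathcal K^\perp$, then
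$$[E]=[\mathcal K/\mathcal K^\perp].\tag{1}$$
Let $\mathcal L(W)$ be the rational Hirzebruch class. For $\dim W=2m$, set
$$\operatorname{sign}(W;E)=\sum_j2^j\,\big\langle \operatorname{ch}_j[E]\,\mathcal L(W),[W]\big\rangle .$$
If $E$ is flat, this is the signature of the cup product on $H^m(W;E)$, up to a sign depending only on $m$ [Lus72, Mey72]. The formula holds for PL manifolds because both sides are bordism invariants, and smooth and PL bordism agree rationally.

## 3. The index of a diagram

From now on, $n+1=2m$. We fix a genus–$g$ multisection of $W$ with diagram $\mathcal D$, and a Hermitian space $V$ with isometry group $U$.

Some statements also concern a multisected null-bordism $N$. To treat both cases, let $X$ be $W$ or $N$, with set of colors $J$. Remove from $W$ a small open neighborhood of a point of $\Sigma$. Remove from $N$ a small open neighborhood of a vertical arc joining $\Sigma$ to $\Sigma'$ in $C$. A subscript $\circ$ denotes what remains of a piece.

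Choose a base point $p$ on the boundary of the punctured central surface $X^\emptyset_\circ$. Let $F$ be the fundamental group of this surface and $w\in F$ its boundary word. Every $X^T_\circ$ is homotopy equivalent to a connected graph. By van Kampen's theorem, $F\to\pi_1X^T_\circ$ is onto, and its kernel is generated by the kernels of the maps $F\to\pi_1X^{\{i\}}_\circ$, for $i\in T$.

### 3.1. Families of representations

Let $\Delta$ be the simplex with barycentric coordinates $(y_i)_{i\in J}$, and $\Delta_I$ the face spanned by $I$.

**Definition 3.1.** A *family* on $X$ is a continuous map $\rho:\Delta\to\operatorname{Hom}(F,U)$ such that $\rho_y(w)=1$ for all $y$, and $\rho_y$ factors through $\pi_1X^{\{i\}}$ for $y$ near the facet $y_i=0$.

On $W$, the last condition says that $\rho_y$ kills the curves of $\alpha^i$. If it holds only on the facets themselves, we tacitly precompose $\rho$ with a face-preserving map that pushes a neighborhood of each facet onto that facet.

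For $y\in\Delta_I$, the representation $\rho_y$ defines a flat bundle on $X_I$. These bundles form a Hermitian bundle on $\widehat X=\bigcup_I\Delta_I\times X_I$. The projection $\widehat X\to X$ is a homotopy equivalence, so we obtain a Hermitian bundle $E_\rho$ on $X$.

**Example 3.2.** Let $u_1,\dots,u_n\in H^1(\Sigma;\mathbb Z)$ be such that $u_i-u_j$ extends over $W_{\{i,j\}}$. Then $\rho_y=\exp(2\pi\sqrt{-1}\sum y_iu_i)$ is a family with $V=\mathbb C$.

**Proposition 3.3.**

1. *For each Hermitian bundle $E$ on $W$, after stabilizations of any one prescribed type, there is a family with $E_\rho\cong E$ outside a point. If $E$ is an orthogonal sum of line bundles, there is a family with $E_\rho\cong E$, without stabilizing.*
2. *If $E_\rho$ extends over a multisected null-bordism $N$, then after stabilizing $N$ there is a family on $N$ that induces $\rho$ on $\pi_1\Sigma\subset\pi_1C$ over the facet $y_0=0$.*

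*Proof.* Pull the given bundle back to $\widehat X$ and trivialize it over $\Delta\times\{p\}$. If $Y$ is a wedge of circles, then $\operatorname{Hom}(\pi_1Y,U)\to\operatorname{Map}_*(Y,BU)$ is a weak equivalence, since $U\simeq\Omega BU$. We can therefore construct the representations, together with an isomorphism of bundles, over $\Delta_I\times X_I$ in order of increasing $|I|$, for $I\ne J$. In the second statement, when $0\notin I$, we work relative to $W_I$. This is possible because $N_I$ is homotopy equivalent, relative to $W_I$, to the wedge of $W_I$ with circles.

For $I=J$, the same argument on the punctured surface gives a map $\rho:\Delta\to\operatorname{Hom}(F,U)$. It remains to correct $f(y)=\rho_y(w)$, a map $(\Delta,\partial\Delta)\to(SU(V),1)$. For a line bundle, $f=1$, and an isomorphism outside a point implies an isomorphism. Taking sums proves the last assertion of the first statement.

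In general, the bundle extends over the product of $\Delta$ with the removed disk. So $f$ is null-homotopic relative to $\partial\Delta$ in $U$, and hence in $SU(V)$. Choose a homotopy $f_t$ from $1$ to $f^{-1}$.

Near the identity, each element of $SU(V)$ is a product of commutators whose entries depend continuously on it and are trivial at the identity. To see this, choose brackets $[\xi,\xi']$ forming a basis of the Lie algebra. Apply the inverse function theorem to the product of the $C^1$ curves $s\mapsto[e^{\sqrt s\,\xi},e^{\sqrt s\,\xi'}]$, with the entries exchanged and $|s|$ used when $s<0$. Subdividing the homotopy, we obtain
$$f_t(y)=\prod_{j=1}^r[a_j(y,t),b_j(y,t)],$$
where $a_j=b_j=1$ if $t=0$ or $y\in\partial\Delta$.

Stabilize $r$ times and send the new generators to $a_j(y,1)$ and $b_j(y,1)$. The surface relation now holds, and the facet conditions are preserved. The homotopy in $t$ shows that the bundle is unchanged outside a point. ∎

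### 3.2. Lagrangians

Fix a family $\rho$. Let $H=H(y)$ be the space of cocycles $c:F\to V$, that is, of maps satisfying $c(ab)=c(a)+\rho_y(a)c(b)$. Evaluation on a basis of $F$ identifies $H$ with a fixed vector space, which is $V^{2g}$ when $X=W$.

In the normalized bar complex of $F$, where $\partial[a|b]=[a]+[b]-[ab]$, choose a $2$–chain $\zeta$ with $\partial\zeta=[w]$. Let $\eta(c,c')$ be the value on $\zeta$ of the cocycle $(a,b)\mapsto\langle c(a),\rho_y(a)c'(b)\rangle$. It does not depend on $\zeta$, since $H_2(F)=0$. Set
$$h(c,c')=\sqrt{-1}\,\Big(\eta(c,c')+\tfrac12\langle c(w),c'(w)\rangle\Big).$$
This is a symmetrized form of the intersection pairing of a surface with boundary (compare [Tur78]). It is natural under homomorphisms of free groups respecting the distinguished words.

**Lemma 3.4.** *The form $h$ is Hermitian and non-degenerate.*

*Proof.* Expanding $\langle c(ab),c'(ab)\rangle$ gives $\eta(c,c')+\overline{\eta(c',c)}=-\langle c(w),c'(w)\rangle$, so $h$ is Hermitian. For a coboundary $\delta v(a)=\rho_y(a)v-v$, the cocycle identity gives
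$$h(\delta v,c)=\sqrt{-1}\,\langle v,c(w)\rangle.\tag{2}$$
The cocycles vanishing at $w$ are those of the closed central surface, and on them $\eta$ is the cup product.

Let $c'$ lie in the radical. By (2), $c'(w)=0$. Poincaré duality then gives $c'=\delta v$. By (2) again, $v$ is orthogonal to the image of $c\mapsto c(w)$. The cokernel of this map is the second cohomology of the closed surface, which has the dimension of the space $V^F$ of invariant vectors. The image is orthogonal to $V^F$ by (2), so its orthogonal is exactly $V^F$. Hence $c'=0$. ∎

When $\rho_y$ factors through $\pi_1X^{\{i\}}$, let $L_i\subset H$ be the space of cocycles of $\pi_1X^{\{i\}}_\circ$. For $T\subsetneq J$, we then have
$$L_T=H^1(X^T_\circ,p;V),\qquad \dim L_T=b_1(X^T_\circ)\dim V,$$
with $L_\emptyset=H$. Since their ranks are constant, the $L_T$ are subbundles wherever they are defined. For $i\ne0$, the word $w$ dies in the free group $\pi_1X^{\{i\}}_\circ$. So $L_i$ is isotropic, and by dimension it is Lagrangian.

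We use a standard criterion for distributivity (see [PP05, Chapter 1, §7]). Given subspaces $(L_i)_{i\in S}$ of $H$ and $R\subset S$, let $A(R)$ be the complex having $\bigoplus_{T\subset R,\,|T|=j}L_T$ in degree $j$. Its differential is the alternating sum of the inclusions.

**Lemma 3.5.** *If every $A(R)$ is exact in positive degrees, there is a splitting*
$$H=\bigoplus_{T\subset S}H_T\qquad\text{with}\qquad L_i=\bigoplus_{T\ni i}H_T.\tag{3}$$
*Moreover, $\dim H_T=\sum_{T\subset T'\subset S}(-1)^{|T'\setminus T|}\dim L_{T'}$.*

*Proof.* Let $A(T,R)$ be the analogous complex of the $L_{T'}$ with $T\subset T'\subset R$, graded by $|T'\setminus T|$. For $i\in R\setminus T$, its quotient by $A(T,R\setminus\{i\})$ is $A(T\cup\{i\},R)$ shifted up by one. Induction on $|T|$ shows that all these complexes are exact in positive degrees.

Choose a complement $H_T$ of $\sum_{T'\supsetneq T}L_{T'}$ in $L_T$. Its dimension is the Euler characteristic of $A(T,S)$. Downward induction gives $L_T=\sum_{T'\supset T}H_{T'}$. The dimensions of the $H_T$ add up to $\dim H$, so these sums are direct. ∎

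**Proposition 3.6.** *Let $S\subsetneq J$. Near any point of $\Delta$ at which $y_i=0$ for all $i\in S$, there is a splitting (3) depending continuously on $y$.*

*Proof.* Let $R\subset S$ and $r=|R|$. Exactness of $A(R)$ is immediate in degree $r>0$, and in degree $r-1$ when this is positive. So assume $r\ge3$.

The space $Y=(\partial_+X^R)_\circ$ is a connected sum of a handlebody, possibly a ball, with copies of $S^1\times S^r$. It is homotopy equivalent to a wedge of circles and $r$–spheres. Cover it by the $X^{R\setminus\{i\}}_\circ$, whose intersections are the $X^T_\circ$ with $T\subsetneq R$. The Mayer–Vietoris spectral sequence relative to $p$ has a single row. For $1\le j\le r-2$, it gives
$$H_j(A(R))=H^{r-j}(Y,p;V)=0.$$
Lemma 3.5 now applies at the given point. Extend each $H_T$ to a local subbundle of $L_T$. The sum stays direct nearby, and (3) persists by dimension. ∎

### 3.3. A Hermitian bundle on the sphere

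Take $X=W$. Let $\mathbb S\subset\mathbb R^n$ be the unit sphere, and map it to $\Delta$ by $y_i=z_i^2$. We modify the trivial bundle $H$ along the *walls* $z_i=0$.

Fix a point of $\mathbb S$, and let $S$ be the set of its vanishing coordinates. Near this point, consider the $H$–valued functions
$$\sum_{T\subset S}z_{S\setminus T}\,s_T,\qquad s_T\text{ a continuous section of }L_T.\tag{4}$$
By Proposition 3.6, they form a free module over the continuous functions. A basis is obtained by multiplying a frame of each $H_T$ by $z_{S\setminus T}$. These descriptions agree on overlaps, so they are the sections of a vector bundle $\mathcal E$ on $\mathbb S$.

The form
$$\hat h=\frac{h}{z_1\cdots z_n}$$
extends continuously to $\mathcal E$. Indeed, $h(L_T,L_{T'})=0$ if $T$ meets $T'$, and otherwise $z_S$ divides $z_{S\setminus T}z_{S\setminus T'}$. Each $z_i$ with $i\in S$ multiplies exactly half of the frame vectors. So the determinant of $\hat h$ is that of $h$ times a nowhere vanishing function, and $\hat h$ is non-degenerate.

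**Definition 3.7.** The *index* is $\operatorname{ind}(\mathcal D,\rho)=\langle\operatorname{ch}[\mathcal E],[\mathbb S]\rangle$.

The construction works with parameters, so the index is invariant under homotopies of families. It is additive under orthogonal sums, and changes sign with the form on $V$.

## 4. The signature theorem

**Theorem 4.1.** *There is a sign $\varepsilon_m$ such that, for every diagram $\mathcal D$ of a closed $2m$–manifold $W$ and every family $\rho$,*
$$\operatorname{ind}(\mathcal D,\rho)=\varepsilon_m2^m\operatorname{sign}(W;E_\rho).$$

### 4.1. Constant families

**Proposition 4.2.** *Theorem 4.1 holds when $\rho$ is constant.*

*Proof.* Now $\rho$ is a representation of $\pi_1W$, and the $L_i$ are fixed Lagrangians. Consider the Čech complex
$$\check C^k=\bigoplus_{|I|=k+1}L_{[n]\setminus I},\qquad 0\le k\le n-1.$$
For cocycles $u=(u_I)$ and $u'$ of degrees $k$ and $n-1-k$, set
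$$Q(u,u')=h\big(u_{\{1,\dots,k+1\}},\,u'_{\{k+1,\dots,n\}}\big).$$

This is a perfect pairing on cohomology. For $k=0$ or $n-1$, it is the duality between $\bigcap L_i$ and $H/\sum L_i$. For the other $k$, use the Mayer–Vietoris spectral sequence of $(W,p)$ for the cover by the $W_i$. Its only term outside the first cohomology row is $H^2(\Sigma;V)$, in the last column. Hence $H^k(\check C)=H^{k+1}(W;V)$. By multiplicativity of the spectral sequence, $Q$ is $\pm\sqrt{-1}$ times the Poincaré pairing, with a sign depending only on $n$ and $k$.

*Step 1: cocycles give bundle maps.* Let $\iota_z$ be contraction with $z$ in $\Lambda^*\mathbb C^n$, and let $\Lambda^k=\Lambda^k(T\mathbb S\otimes\mathbb C)$. A cocycle $u\in\check C^k$ defines a map
$$\Phi_u:\Lambda^{k+1}\mathbb C^n\to\mathcal E_z,\qquad e_I\mapsto z_Iu_I.$$
The cocycle condition says that $\Phi_u$ kills the image of $\iota_z$. The quotient by this image is identified with $\Lambda^k$ by $\iota_z$. So we obtain $\Phi_u:\Lambda^k\to\mathcal E$.

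*Step 2: their pairings.* Let $u,u'$ be cocycles of degrees $k,k'$. We have $h(u_I,u'_{I'})=0$ unless $I\cup I'=[n]$. For any fixed $j$, the cocycle condition expresses all components of $u$ through those with $j\in I$. Taking $j\in I'$ shows that the images of $\Phi_u$ and $\Phi_{u'}$ are orthogonal if $k+k'<n-1$.

If $k+k'=n-1$, only the pairs with $I\cap I'=\{j\}$ a singleton contribute, and for them
$$\hat h(\Phi_ue_I,\Phi_{u'}e_{I'})=z_j\,h(u_I,u'_{I'}).$$
Vanishing on the image of $\iota_z$ imposes two-term relations on these coefficients. They exchange $j$ with any element of $I\setminus\{j\}$ or of $I'\setminus\{j\}$, so they determine all coefficients from one. The pairing $(\xi,\xi')\mapsto\xi\wedge\iota_z\overline{\xi'}$ has the same shape and satisfies the same relations. Our pairing is therefore $Q(u,u')$ times the wedge pairing of $\Lambda^k$ with $\Lambda^{k'}$, up to a sign depending only on $n$ and $k$.

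Choose spaces $Z^k$ of cocycles mapping isomorphically onto $H^k(\check C)$. We get a map
$$\Phi:\bigoplus_kZ^k\otimes\Lambda^k\to\mathcal E.$$
The form $\Phi^*\hat h$ is block triangular, with perfect antidiagonal blocks. Hence $\Phi$ embeds its source as a non-degenerate subbundle.

*Step 3: the complement contributes nothing.* Let $G\subset H$ be spanned by the components of the cocycles in all the $Z^k$. It is the image of $\Phi$ at any point off the walls, so it is non-degenerate, of dimension $\sum_k\binom{n-1}{k}\dim Z^k$. For fixed $j$, the $u_I$ with $j\in I$, as $u$ runs over bases of the $Z^k$, thus form a basis of $G$.

For $i\ne j$, those with $i\notin I$ lie in $L_i$. There are $\sum_k\binom{n-2}{k}\dim Z^k$ of them. This is half of $\dim G$, because $\dim Z^k=\dim Z^{n-1-k}$. So each $L_i\cap G$ is Lagrangian in $G$, and consequently
$$L_i=(L_i\cap G)\oplus(L_i\cap G^\perp).$$
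Both $\mathcal E$ and $\check C$ split accordingly. By rank, the summand of $\mathcal E$ given by $G$ is the image of $\Phi$.

The summand of $\check C$ given by $G^\perp$ is acyclic, since all cohomology is represented in $G$. Together with Proposition 3.6, this lets us apply Lemma 3.5 to $G^\perp$ with $S=[n]$. Formula (4) then extends the corresponding Hermitian bundle over the unit ball, so its index is zero.

*Step 4: the middle term.* Apply (1) to $\mathcal K=\bigoplus_{k\le m-1}Z^k\otimes\Lambda^k$. The index is that of $Z^{m-1}\otimes\Lambda^{m-1}$. Up to a sign depending only on $m$, it equals
$$\operatorname{sign}(W;E_\rho)\cdot\big\langle\operatorname{ch}\Lambda^{m-1}_+-\operatorname{ch}\Lambda^{m-1}_-,[\mathbb S]\big\rangle,$$
where $\Lambda^{m-1}_\pm$ are the two eigenbundles of the Hodge star. In terms of the formal roots of $T\mathbb S$, the difference of Chern characters is $\pm\prod_{j=1}^{m-1}(e^{x_j}-e^{-x_j})$. It evaluates to $\pm2^{m-1}\chi(\mathbb S)=\pm2^m$. ∎

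### 4.2. Bordism invariance

**Lemma 4.3.** *The index is additive under connected sums.*

*Proof.* For a connected sum, $F=F_1*F_2$ and $w=w_1w_2$. The spaces $H$ and $L_i$ are direct sums. Taking $\zeta=\zeta_1+\zeta_2-[w_1|w_2]$, we find that $h$ differs from $h_1\oplus h_2$ by
$$\tfrac{\sqrt{-1}}2\big(\langle c(w_2),c'(w_1)\rangle-\langle c(w_1),c'(w_2)\rangle\big).$$
Multiply this term by $t\in[0,1]$. The $L_i$ stay isotropic. By (2) on each factor, an element of the radical vanishes at $w_1$ and $w_2$. It then lies in the radical of $h_1\oplus h_2$, so it is zero. This gives a homotopy of Hermitian bundles to the orthogonal sum. ∎

**Proposition 4.4.** *If $(W,E_\rho)$ bounds, then $\operatorname{ind}(\mathcal D,\rho)=0$.*

*Proof.* By Corollary 2.3 and Proposition 3.3, the family extends over a multisected null-bordism $N$. We use primes for the objects associated with $N$.

Consider the hemisphere $\{z_0\ge0\}$ of the unit sphere in $\mathbb R^{n+1}$, with boundary $\mathbb S$. On it, perform the construction of §3.3 with $L'_1,\dots,L'_n$ and the form $h'/(z_1\cdots z_n)$. The resulting bundle $\mathcal E'$ satisfies $\langle\operatorname{ch}[\mathcal E'],[\mathbb S]\rangle=0$.

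Over $\mathbb S$, the subspace $L'_0$ is also defined. By Proposition 3.6 for $S\cup\{0\}$, the sections (4) with $s_T$ in $L'_0\cap L'_T$ form a subbundle $\mathcal K\subset\mathcal E'|_{\mathbb S}$.

Let $s$ be the number of $1$–handles of $C$. Then $\pi_1C_\circ$ is the free product of $F$ with a free group of rank $s$, and the boundary word $w'$ maps to $w$. By naturality, restriction $L'_0\to H$ preserves the forms. It maps $L'_0\cap L'_T$ onto $L_T$, because $\pi_1W^T_\circ$ is a free factor of $\pi_1N^{T\cup\{0\}}_\circ$. We obtain a surjection $\mathcal K\to\mathcal E$ preserving the forms.

The ranks of $\mathcal E'$, $\mathcal K$ and $\mathcal E$ are $2g+2s$, $2g+s$ and $2g$ times $\dim V$. The kernel is contained in $\mathcal K^\perp$, and equals it by rank. By (1), $[\mathcal E]=[\mathcal E'|_{\mathbb S}]$. ∎

*Proof of Theorem 4.1.* Fix $V$. If $(W_1,E_{\rho_1})$ and $(W_2,E_{\rho_2})$ are bordant, both become boundaries after connected sum with $(-W_2,E_{\rho_2})$. By Lemma 4.3 and Proposition 4.4, the index is therefore a homomorphism on the subgroup of $\Omega^{PL}_{2m}(BU(V))$ represented by families.

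By Proposition 3.3, this subgroup contains all classes given by sums of line bundles. These span rationally, by the splitting principle. Thus the difference $\delta$ of the two sides of the theorem is a linear form on $\Omega^{PL}_{2m}(BU(V))\otimes\mathbb Q$.

For positive line bundles, every such linear form can be written
$$\delta(W,E)=\sum_j\big\langle\operatorname{ch}_j[E]\,P_j(W),[W]\big\rangle,$$
where $P_j$ is a rational polynomial of degree $2m-2j$ in the Pontryagin classes. Both sides are additive and change sign with the form. So the identity holds for sums of line bundles, and hence for every family and every $V$.

A hyperbolic structure on a genus–$2$ surface $\Sigma_2$ gives a flat $SU(1,1)$–bundle. Its class is $[\lambda]-[\lambda^{-1}]$ with $\deg\lambda=\pm1$. Let $Y$ be any closed connected smooth manifold of dimension $2m-2j$. On $Y\times(\Sigma_2)^j$, take the tensor product of $j$ such bundles. Its Chern character is a non-zero multiple of the top class of $(\Sigma_2)^j$. Proposition 4.2 gives $\delta=0$ for this flat bundle, so $\langle P_j(Y),[Y]\rangle=0$. As $Y$ is arbitrary, $P_j=0$. ∎

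**Remark 4.5.** Allowing stabilizations, the classes $\operatorname{ch}[E_\rho]$ span the even rational cohomology of $W$ modulo its top degree. By Poincaré duality, Theorem 4.1 therefore determines $\mathcal L(W)$, and hence all rational Pontryagin classes.

## 5. Lower bounds for the genus

### 5.1. Types and divisibility

**Definition 5.1.** For $T\subset S\subsetneq[n]$ with $S\neq\emptyset$, set
$$\mu(T,S)=\sum_{T\subset T'\subset S}(-1)^{|T'\setminus T|}\,b_1(W^{T'}).$$
The *type* $(T,S)$ *occurs* if $\mu(T,S)>0$.

In the splitting (3), $H_T$ has rank $\mu(T,S)\dim V$. Hence $\mu\ge0$ and $\sum_T\mu(T,S)=2g$. For $\emptyset\neq S'\subset S$, the types occurring over $S'$ are the restrictions $(T\cap S',S')$ of those occurring over $S$.

The coordinate reflections of $\mathbb S$ preserve $y$. They act on the sections (4), and so on $\mathcal E$. They commute, and each changes the sign of $\hat h$. At a point whose vanishing coordinates form the set $S$, the reflection with index $i\in S$ acts on the fiber by an involution $\sigma_i$. On the summand $z_{S\setminus T}H_T$, it is $+1$ if $i\in T$ and $-1$ otherwise.

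It follows that this summand pairs only with the one indexed by $S\setminus T$. So $\mu(T,S)=\mu(S\setminus T,S)$, and *at most $g$ unordered partitions $\{T,S\setminus T\}$ occur over each $S$.*

Call vectors $\lambda_1,\dots,\lambda_n\in\mathbb R^d$ *admissible* if, for every occurring type,
$$0\notin\operatorname{conv}\big(\{\lambda_i\}_{i\in T}\cup\{-\lambda_i\}_{i\in S\setminus T}\big).$$

**Proposition 5.2.** *If there are admissible vectors in $\mathbb R^d$, with $d\ge2$, then every twisted signature of $W$ lies in $2^{\,m-1-\lfloor d/2\rfloor}\,\mathbb Z$.*

*Proof.* We first reduce to bundles of the form $E_\rho$. Admissibility is an open condition. After a perturbation, there is a linear form $\ell$ that vanishes on no $\lambda_i$ and takes both signs on them. Set $T_0=\{i:\ell(\lambda_i)>0\}$. Stabilizations of type $T_0$ add only the types $(T_0\cap S,S)$ and their complements. For these, the convex hull lies in an open half-space, so admissibility is preserved. By Proposition 3.3, any bundle then agrees with some $E_\rho$ outside a point. Their difference is pulled back from $S^{2m}$, so their twisted signatures agree modulo $2^m$.

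Fix a family $\rho$. Put $\epsilon=1/(2\sqrt n)$. Define $\psi:\mathbb S\to\mathbb S$ by replacing each $z_i$ with $\operatorname{sgn}(z_i)\max(|z_i|-\epsilon,0)$ and normalizing. This map is homotopic to the identity and commutes with the reflections. On $\psi^*\mathcal E$, the involution $\sigma_i$ is defined wherever $|z_i|\le\epsilon$.

Let $M$ be a positive definite Clifford module of dimension $2^{\lfloor d/2\rfloor}$. Thus we have self-adjoint operators $\gamma(v)$ on $M$, linear in $v\in\mathbb R^d$, with $\gamma(v)^2=|v|^2$. Over the union of the walls, define an endomorphism of $\psi^*\mathcal E\otimes M$ by
$$\Gamma_z=\sum_i\max(\epsilon-|z_i|,0)\ \sigma_i\otimes\gamma(\lambda_i).$$
On the summand of type $(T,S)$, it acts as $1\otimes\gamma(v)$, where $v$ is a positive multiple of a point of the convex hull above. By admissibility, $\Gamma_z$ is diagonalizable with non-zero real eigenvalues.

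Each $\sigma_i$ is skew-adjoint for $\hat h$, so $\Gamma_z$ is skew-adjoint. The sum of its positive eigenspaces and the sum of its negative eigenspaces are therefore isotropic. They are complementary, so the first is a Lagrangian subbundle $\mathcal A$ over the union of the walls. It is invariant under all reflections.

A Lagrangian is the graph of an isomorphism between the positive and negative parts of a Hermitian bundle. Thus $\mathcal A$ gives, on each of the $2^n$ chambers of $\mathbb S$, a $K$–theory class relative to the boundary. This class is independent of the chosen positive and negative parts. Its Chern character is an integer, since the chamber is a ball. These integers add up to $\dim M\cdot\operatorname{ind}(\mathcal D,\rho)$.

A reflection reverses both the orientation and the Hermitian form, so all $2^n$ integers are equal. By Theorem 4.1,
$$2^{\lfloor d/2\rfloor}\,2^m\operatorname{sign}(W;E_\rho)\in2^n\mathbb Z.$$
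Since $n=2m-1$, the result follows. ∎

### 5.2. Two bounds

**Theorem 5.3.** *Let $W$ be closed and connected, of dimension $n+1=2m$, and let $0\le\nu\le m-3$. If some twisted signature of $W$ is not in $2^{\nu+1}\mathbb Z$, then*
$$g(W)\ge2^{\,n-2-2\nu}\Big/\binom n{2\nu+1}.$$

*Proof.* Take a genus–$g$ multisection and set $d=n-2-2\nu\ge3$. Then $m-1-\lfloor d/2\rfloor=\nu+1$. By Proposition 5.2, there are no admissible vectors in $\mathbb R^d$.

Choose independent standard Gaussian vectors $\lambda_i$. Almost surely, any $d$ of them are linearly independent. By Carathéodory's theorem and restriction of types, admissibility then fails for an occurring type with $|S|=d+1$.

For a fixed such $S$, the vectors satisfy a single linear relation up to scale, with no zero coefficient. By symmetry under sign changes, its signs are uniformly distributed over the $2^d$ unordered partitions of $S$, as in [Wen62]. Admissibility fails over $S$ exactly when this partition occurs, which has probability at most $g\,2^{-d}$. Summing over $S$ gives
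$$1\le g\,2^{-d}\binom n{d+1}=g\,2^{-d}\binom n{2\nu+1}.\qquad∎$$

**Corollary 5.4.** *Suppose that $W$ contains a closed submanifold $P$ of codimension $2j\ge2$ with a product neighborhood, whose signature is an odd multiple of $2^a$. Then the bound of Theorem 5.3 holds with $\nu=j+a$, provided $j+a\le m-3$.*

*Proof.* Take a bundle on $S^{2j}$ whose class $\operatorname{ch}_j$ is a generator. Let $E$ be its pull-back under the collapse map $W\to S^{2j}$. Then
$$\operatorname{sign}(W;E)-\operatorname{rk}(E)\operatorname{sign}(W;\mathbb C)=\pm2^j\operatorname{sign}(P).$$
So one of the two twisted signatures is not in $2^{j+a+1}\mathbb Z$. ∎

In moderate dimensions, the following bound is better.

**Theorem 5.5.** *Let $W$ be closed and connected, of dimension $n+1=2m\ge6$, with $b_2(W)>0$. Then $g(W)\ge n-1$. If equality holds, every twisted signature of $W$ lies in $2^{m-2}\mathbb Z$.*

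*Proof.* Use rational coefficients. Let $S=[n]\setminus\{j\}$ and $i\in S$. Then
$$\mu(S\setminus\{i\},S)=b_1(W_{\{i,j\}})-b_1(W_j).$$
Suppose this number is zero. The injection $H^1(W_j)\to H^1(W_{\{i,j\}})$ is then onto, so $H^2(W_i\cup W_j)=0$. The union of the other $n-2$ top-dimensional pieces has no homology above degree $n-2$, by Mayer–Vietoris. Duality gives $H^2(W,W_i\cup W_j)=0$. Hence $H^2(W)=0$, a contradiction.

So the $n-1$ partitions of $S$ having a singleton as one part all occur, and $g\ge n-1$. If $g=n-1$, no other partition of $S$ occurs. Every occurring type $(T,S')$ then satisfies $\min(|T|,|S'\setminus T|)\le1$.

The vectors $\lambda_i=(1,i,i^2)$ are the vertices of a convex polygon in an affine plane missing the origin. No non-trivial non-negative combination of them vanishes, and none is a non-negative combination of the others. They are therefore admissible, and Proposition 5.2 applies with $d=3$. ∎

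## 6. Examples

### 6.1. Homotopy products of spheres

**Theorem 6.1.** *For every $k\ge3$, there is a closed PL manifold $X_k$, homotopy equivalent to $S^2\times S^{4k}$, such that*
$$g(X_k)>4k=g(S^2\times S^{4k})\qquad\text{and}\qquad g(X_k)\ge2^{4k-9}\Big/\binom{4k+1}9.$$

*Proof.* Let $M^{4k}$ be Milnor's closed PL manifold with intersection form $E_8$, with its degree-one normal map to $S^{4k}$. Take the product with $S^2$. The only surgery obstruction in dimension $4k+2$ is the Arf invariant, which can be removed, if necessary, by connected sum with the Kervaire manifold. Simply connected surgery [Bro72] then gives a normally cobordant homotopy equivalence
$$X_k\to S^2\times S^{4k}.$$
The transverse preimage of $\{*\}\times S^{4k}$ has a product neighborhood and is cobordant to $M^{4k}$, so its signature is $8$.

Here $n=4k+1$ and $m=2k+1$. Corollary 5.4 applies with $\nu=4$ and gives the exponential bound.

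Moussard [Mou23, §3] constructs a multisection of genus $n-1$ on every $S^2$–bundle over $S^{n-1}$. With Theorem 5.5, this gives $g(S^2\times S^{4k})=4k$. The Hopf bundle pulled back from $S^2$ to $X_k$ has twisted signature $\pm16$. This is not a multiple of $2^{m-2}=2^{2k-1}$ when $k\ge3$. By Theorem 5.5, $g(X_k)>4k$. ∎

### 6.2. Other dimensions and manifolds with boundary

**Corollary 6.2.** *There is a constant $c$ such that, in every dimension $q\ge14$, there are homotopy equivalent closed PL manifolds $Y$ and $Y'$ with $g(Y)\le q^c$ and $g(Y')\ge2^q/q^c$.*

*Proof.* Given a genus–$g$ $r$–section of a manifold $Z$, the construction for bundles over the circle ([Mou23, §4]; see [Dis26] for its relative version) gives a multisection of $S^1\times Z$. Its central surface consists of $2r$ copies of the original one, joined cyclically by tubes, so it has genus $2rg+1$.

Write $q=4k+2+a$ with $0\le a\le3$. Take $Y=T^a\times S^2\times S^{4k}$ and $Y'=T^a\times X_k$. The construction bounds $g(Y)$ by a polynomial in $k$. It also bounds $g(T^4\times X_k)$ by a polynomial in $k$ times $g(Y')$.

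The manifold $T^4\times X_k$ contains a submanifold of codimension $6$ and signature $8$ with a product neighborhood. Corollary 5.4, with $\nu=6$, gives
$$g(T^4\times X_k)\ge2^{4k-9}\Big/\binom{4k+5}{13}.\qquad∎$$

**Remark 6.3.** The same gaps occur for the relative multisections of [Dis26]. In these dimensions, a relative multisection of $W$ minus an open ball has a disk as its page. By Dissler's gluing theorem, it can be capped off to a multisection of $W$ of the same genus. Conversely, puncturing a multisection preserves its genus.

**Remark 6.4.** The manifolds $X_k$ are not smoothable. Otherwise, a smooth transverse preimage of $\{*\}\times S^{4k}$ would be almost parallelizable of signature $8$, contradicting [MK60]. Theorems 4.1, 5.3 and 5.5 hold for smooth manifolds, but the homotopy invariance of the genus among simply connected smooth manifolds of high dimension is left open.
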